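\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{Average Ollivier curvature, volume growth and small worlds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the number of vertices of a graph in terms of its average distance, average degrees and betweenness weighted average Ollivier curvature. No pointwise assumption is made on curvature or degree. It follows that small worlds of bounded degree, and in particular expanders, have uniformly negative average curvature. Moreover, we determine the maximal volume growth under non-negative average curvature. For bounded degree and average distance $n$, it is $\exp(\Theta(n\log\log n/\log n))$, whereas the pointwise condition forces polynomial growth.
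\end{abstract}

\section{Introduction}

Many networks are small worlds, meaning that their average distance is logarithmic in the number of vertices. Geometrically, this is exponential volume growth, which suggests negative curvature. Experiments also suggest where the negative curvature sits: edges of high betweenness centrality tend to have low Ollivier curvature \cite{ni,samal}.

The known growth theorems start from a lower curvature bound. A network usually has edges of both signs, so one would like to control its size by an average in which the two signs may cancel. M\"unch \cite{munch} proved such an estimate, namely
\begin{equation}\label{eq:Munch}
\E_g\Ric\cdot\E d\leq \E\Deg .
\end{equation}
Here, $\E d$ and $\E\Deg$ denote average distance and average degree, and $\E_g$ is the average over the edges weighted with the betweenness centrality $g$. Estimate \eqref{eq:Munch} does not involve the number of vertices, and it is void unless the average curvature is positive. In particular, it cannot force the average curvature to be negative.

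In this paper, we find the term by which the volume enters \eqref{eq:Munch}. Our main theorem holds for all graphs.

\begin{theorem}\label{thm:Main}
There is a universal constant $C$ with the following property. Let $G=(V,E)$ be a finite connected graph, and let $s\geq 3$ satisfy
$\E_g\Deg\cdot\E d\leq s\log|V|$.
Then,
\[
\E_g\Ric\leq \frac{2\,\E\Deg}{\E d}-\exp\left(-Cs\log^2 s\right).
\]
The exponent is optimal, in the sense that the statement fails if $C$ is replaced by a sufficiently small positive constant.
\end{theorem}

For bounded degree, we obtain a rigorous version of the principle that small worlds are negatively curved.

\begin{corollary}\label{cor:SmallWorld}
For all $D,a\in\N$, there is $c>0$ such that every sufficiently large connected graph with $\max\Deg\leq D$ and $\E d\leq a\log|V|$ satisfies
\[
\E_g\Ric\leq -c.
\]
The same holds for the normalized curvature of Lin, Lu and Yau. In particular, this applies to every family of bounded degree expanders.
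\end{corollary}

Next, we determine how large a graph of non-negative average curvature can be.

\begin{theorem}\label{thm:Growth}
There is a universal constant $C$ such that the following holds for $D\geq2$ and all finite connected graphs with $\E_g\Ric\geq0$ and $n:=\E d\geq n_0(D)$.
\begin{enumerate}[(a)]
\item If $\E\Deg\leq D$ and $\E_g\Deg\leq D$, then
\[
\log|V|\leq C D\cdot\frac{n(\log\log n)^2}{\log n}.
\]
\item If $\max\Deg\leq D$, then
\[
\log|V|\leq C D\log D\cdot\frac{n\log\log n}{\log n}.
\]
\end{enumerate}
For every sufficiently large $D$, both bounds are attained up to a universal factor by graphs with $\E_g\Ric>0$ and $n\to\infty$. Moreover, a bound on $\E\Deg$ alone is not enough:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item There are arbitrarily large graphs with $\E_g\Ric>0$, $\E\Deg\leq C$ and $\E d\leq C\log|V|$.
\end{enumerate}
\end{theorem}

Thus, polynomial growth fails under non-negative average curvature. The failure comes from the way betweenness centrality chooses between several geodesics. Let $b$ be the centrality obtained by always taking the geodesic found by breadth-first search.

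\begin{theorem}\label{thm:BFS}
Every finite connected graph satisfies
\[
|V|\leq e^2\,(\E d+2)^{1+\frac32\E\Deg-\E_b\Ric\cdot\E d}.
\]
\end{theorem}

Section~\ref{sec:Setup} fixes the notation. All upper bounds involving $g$ are derived from a single inequality in Section~\ref{sec:Volume}. The examples are constructed in Section~\ref{sec:Sharpness}, and Theorem~\ref{thm:BFS} is shown in Section~\ref{sec:BFS}.

\subsection{Related work}

Ollivier asked whether his curvature \cite{ollivier} admits a volume comparison theorem, and whether non-negatively curved expanders exist \cite[Problems~L and~T]{survey}. Salez \cite{salez} answered the second question by showing that a positive proportion of the edges of a sparse expander is negatively curved. Corollary~\ref{cor:SmallWorld} needs no spectral gap, and it shows that the negative curvature outweighs the positive curvature along geodesics. The weight cannot be omitted: the Cartesian product of a cubic expander with $K_4$ has positive unweighted average curvature, by \eqref{eq:Trivial} and Lemma~\ref{lem:Product} below.

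For bounded degree and pointwise non-negative curvature, subexponential growth was obtained in \cite{bhm,zhou}. Polynomial growth was proven by Bai, Cheng and Hua \cite{bch} and by Ding, Liu and Zhou \cite{dlz}, who also report a proof announced by Brena, Hutchcroft and M\"unch. Zhao \cite{zhao} found the optimal exponent $\lfloor D/2\rfloor$. Size bounds under integral conditions, which penalize the curvature below a threshold, are given in \cite{ramos}. A Riemannian relative of Theorem~\ref{thm:Main} is the estimate of Freire and Ma\~n\'e \cite{fm} for the metric entropy of the geodesic flow by the average Ricci curvature, in the absence of conjugate points.

We use two earlier ideas. The first is the telescoping argument behind \eqref{eq:Munch}. The second is the ordered geodesic tree of Bai, Cheng and Hua. Our Lemma~\ref{lem:Rank} is their rank estimate \cite[Proposition~3.3]{bch}, started at an arbitrary vertex as in \cite[Lemma~2.1]{zhao}. That estimate only concerns lexicographically first geodesics, which may carry almost none of the betweenness centrality. The new steps are the passage to random geodesics, and the construction showing that the loss in this passage is unavoidable.

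\section{Setup and notation}\label{sec:Setup}

All graphs $G=(V,E)$ are finite, simple and connected, with at least two vertices. Edges are unordered. We write $d$ for the graph distance, $N(x)$ for the set of neighbors of $x$, and $\Deg(x):=|N(x)|$. The set of geodesics from $x$ to $y$ is $P_{xy}$, and $|p|$ is the length of a path $p=(p_0,\ldots,p_{|p|})$. The letter $C$ and the symbols $\lesssim$, $\gtrsim$, $\asymp$ refer to universal constants.

\begin{definition}[Curvature]
Let $\Delta f(x):=\sum_{y\sim x}(f(y)-f(x))$. Following \cite{mw,munch}, the Ollivier curvature of an edge $x\sim y$ is
\[
\Ric(x,y):=\inf\{\Delta f(x)-\Delta f(y): f\text{ is 1-Lipschitz and }f(y)-f(x)=1\}.
\]
\end{definition}

The curvature is symmetric in $x$ and $y$. Estimating every summand separately gives
\begin{equation}\label{eq:Trivial}
\Ric(x,y)\geq 4-\Deg(x)-\Deg(y).
\end{equation}

\begin{definition}[Averages]
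Let $o,v\in V$ be independent and uniform, and given $o,v$, let $\gamma$ be uniform in $P_{ov}$. We put $\E d:=\E\, d(o,v)$ and $\E\Deg:=\E\Deg(o)$. The betweenness centrality $g(e)$ is the probability that $\gamma$ contains the edge $e$. For a function $\varphi$ on the edges,
\[
\E_g\varphi:=\frac{\sum_e g(e)\varphi(e)}{\sum_e g(e)}=\frac1{\E d}\,\E\sum_{e\in\gamma}\varphi(e).
\]
The degree of an edge is the mean of the degrees of its two endpoints.
\end{definition}

As the law of $\gamma$ is invariant under reversal,
\begin{equation}\label{eq:DegSum}
\E\sum_{t=0}^{|\gamma|-1}\Deg(\gamma_t)=\E\sum_{t=1}^{|\gamma|}\Deg(\gamma_t)=\E_g\Deg\cdot\E d.
\end{equation}

We fix an arbitrary total order on $V$. The \emph{first geodesic} from $x$ to $y$ is the lexicographically smallest element of $P_{xy}$. It is the one found by breadth-first search from $x$ when neighbors are scanned in increasing order. The centrality $b$ and the average $\E_b$ are defined like $g$ and $\E_g$, with the first geodesic from $o$ to $v$ in place of $\gamma$.

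\subsection{The defect}

Let $f$ be 1-Lipschitz. A path $p$ is \emph{ascending} if $f$ increases by one in every step. Its \emph{defect} is
\begin{equation}\label{eq:Defect}
\delta_f(p):=\Delta f(p_0)-\Delta f(p_{|p|})-\sum_{e\in p}\Ric(e).
\end{equation}
The defect is additive under concatenation, and it is non-negative by the definition of $\Ric$. For $f=d(o,\cdot)$, we write $\delta_o$. In this case, $\Delta f(o)=\Deg(o)$ and $\sum_v\Delta f(v)=0$, so that
\begin{equation}\label{eq:Identity}
\E\,\delta_o(\gamma)=\E\Deg-\E_g\Ric\cdot\E d.
\end{equation}
This is the proof of \eqref{eq:Munch} given in \cite{munch}. The same identity holds for first geodesics and $\E_b$.

\section{Volume bound}\label{sec:Volume}

The aim of this section is the following inequality.

\begin{theorem}\label{thm:Volume}
Let $G$ be a finite connected graph, let $L\geq1$ be an integer, and let $M\geq1$. Then,
\[
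\frac{\log|V|}{\E d}\leq \E_g\Deg\cdot\left(\frac{\log(4L+4)}{L}+\frac{\log(4M)}{M}\right)+(4M)^{2L}\left(\frac{2\,\E\Deg}{\E d}-\E_g\Ric\right).
\]
If $\max\Deg\leq M$, then the term $\log(4M)/M$ can be omitted.
\end{theorem}

We bound $\log|V|$ by the cost of describing $v$ when $o$ is known. The steps are:
\begin{itemize}
\item Cut $\gamma$ into pieces of length at most $L$.
\item Show that a piece is cheap if all geodesics between its endpoints have small defect.
\item Charge the other pieces to their degrees or, by resampling them, to the defect of $\gamma$.
\end{itemize}

\subsection{Clean pairs}

Fix $o\in V$ and put $f:=d(o,\cdot)$. A \emph{child} of $x$ is a neighbor $u$ with $f(u)=f(x)+1$. A \emph{descendant} of $x$ is the endpoint $y$ of an ascending path from $x$, possibly of length zero. In this case, $P_{xy}$ is exactly the set of ascending paths from $x$ to $y$.

Let $y$ be a descendant of $x$, and let $p$ be the first geodesic from $x$ to $y$. For $0\leq t\leq|p|$, let $S_t$ consist of all descendants of the vertices in
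\[
\bigcup_{j<t}\{u: u\text{ is a child of }p_j\text{ and }u<p_{j+1}\},
\]
and put $S(x,y):=S_{|p|}$. For $t<|p|$, the \emph{rank} $i_t$ is the number of children $u$ of $p_t$ with $u<p_{t+1}$ and $u\notin S_t$. We include the proof of the rank estimate since our normalization differs from that in \cite{bch,zhao}.

\begin{lemma}\label{lem:Rank}
The path $p$ avoids $S(x,y)$, and it is determined by $x$ and its sequence of ranks. Moreover,
\[
\sum_{t<|p|} i_t\leq |N(y)\cap S(x,y)|+\delta_o(p).
\]
\end{lemma}

\begin{proof}
If $p$ met $S(x,y)$, then $y$ would be a descendant of a child $u<p_{j+1}$ of some $p_j$. This would give a geodesic $(p_0,\ldots,p_j,u,\ldots,y)$ preceding $p$, which is impossible. Hence, $p_{t+1}$ is the $(i_t+1)$-th smallest child of $p_t$ outside $S_t$. As $S_t$ depends only on $p_0,\ldots,p_t$, the ranks determine $p$ inductively.

The set $S_{t+1}$ is closed under taking children, so $f-1_{S_{t+1}}$ is 1-Lipschitz. It increases by one from $p_t$ to $p_{t+1}$. We insert it into the definition of $\Ric(p_t,p_{t+1})$ and obtain, with $a_t:=|N(p_t)\cap S_t|$,
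\[
a_t+i_t\leq|N(p_t)\cap S_{t+1}|\leq a_{t+1}+\delta_o(p_t,p_{t+1}).
\]
Since $a_0=0$, summation over $t$ gives the claim.
\end{proof}

\begin{definition}[Clean pairs]
A pair $(x,y)$ is \emph{admissible} if $y$ is a descendant of $x$ and $1\leq d(x,y)\leq L$. It is \emph{clean} if, in addition, $\delta_o(p)<1$ for all $p\in P_{xy}$.
\end{definition}

\begin{lemma}\label{lem:Clean}
For every $x\in V$,
\[
\sum_{y:\,(x,y)\text{ clean}}(4L+4)^{-\Deg(y)}\leq\frac13.
\]
\end{lemma}

\begin{proof}
Let $(x,y)$ be clean with $\Deg(y)=j$. The predecessor of $y$ on the first geodesic is not in $S(x,y)$. By Lemma~\ref{lem:Rank}, the sum of the ranks is therefore less than $j$. The number of sequences of at most $L$ non-negative integers with sum at most $j-1$ is $\binom{L+j}{j}\leq(L+1)^j$. Thus, the sum in question is at most $\sum_{j\geq1}4^{-j}=1/3$.
\end{proof}

\subsection{Resampling}

For a walk $p$, we put
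\[
\lambda(p):=\sum_{t<|p|}\log(4\Deg(p_t)).
\]
Then, $4^{|p|}e^{-\lambda(p)}$ is the probability that simple random walk from $p_0$ follows $p$. Consequently, for every $x$,
\begin{equation}\label{eq:Walk}
\sum_{p:\,p_0=x,\ |p|\geq1}e^{-\lambda(p)}=\frac13.
\end{equation}
Let $T:=(4M)^L$. A path of length at most $L$ is \emph{light} if $\lambda(p)\leq\log T$, and \emph{heavy} otherwise. The next lemma is where the uniform choice of the geodesic is used.

\begin{lemma}\label{lem:Resample}
Let $(x,y)$ be admissible.
\begin{enumerate}[(a)]
\item If $(x,y)$ is not clean and $p$ is uniform in $P_{xy}$, then
$\E[\lambda(p)1_{p\text{ light}}]\leq T^2\,\E\,\delta_o(p)$.
\item If $p\in P_{xy}$ is heavy, then
\[
\lambda(p)\leq\frac{\log(4M)}{M}\sum_{t<|p|}\Deg(p_t).
\]
If $\max\Deg\leq M$, then there are no heavy paths.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:Walk}, at most $T$ paths in $P_{xy}$ are light. So the left hand side of (a) is at most $T\log T/|P_{xy}|$. On the other hand, all defects are non-negative and one of them is at least one, giving $\E\,\delta_o(p)\geq1/|P_{xy}|$. This shows (a).

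For (b), put $\mu:=\log(4M)>1$ and $\Sigma:=\sum_{t<|p|}\Deg(p_t)$. By concavity, $\log(4z)\leq\mu-1+z/M$ for $z>0$. A heavy path satisfies $L<\lambda(p)/\mu$, and hence,
\[
\lambda(p)\leq L(\mu-1)+\frac\Sigma M\leq\lambda(p)-\frac{\lambda(p)}\mu+\frac\Sigma M.
\]
Rearranging gives the estimate. If $\max\Deg\leq M$, then $\lambda(p)\leq L\mu=\log T$, so $p$ is light.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Volume}]
By \eqref{eq:DegSum}, there is a residue $\tau$ modulo $L$ with
\begin{equation}\label{eq:Residue}
\E\sum_{1\leq t\leq|\gamma|,\ t\equiv\tau}\Deg(\gamma_t)\leq\frac{\E_g\Deg\cdot\E d}{L}.
\end{equation}
We cut $\gamma$ at all times $0<t<|\gamma|$ with $t\equiv\tau$. If $o=v$, there are no pieces. The endpoints of every piece form an admissible pair. For an admissible pair $(x,y)$ and $p\in P_{xy}$, we define the cost
\[
c(p):=\begin{cases}
\Deg(y)\log(4L+4)&:(x,y)\text{ clean},\\
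\lambda(p)&:\text{otherwise}.
\end{cases}
\]
Let $Z$ be the total cost of the pieces of $\gamma$.

We first bound $\E Z$ from below. For fixed $o$, define a matrix $q$ by $q(x,y):=\max_{p\in P_{xy}}e^{-c(p)}$ on admissible pairs, and by zero elsewhere. Its row sums are at most $2/3$ by Lemma~\ref{lem:Clean} and \eqref{eq:Walk}. We have $e^{-Z}\leq\sum_{j\geq0}q^j(o,v)$, and the sum of the right hand side over $v$ is at most $3$. Therefore, $\E e^{-Z}\leq3/|V|$, and Jensen's inequality yields
\[
\log|V|\leq\log3+\E Z.
\]

For the upper bound, we distinguish three kinds of pieces.
\begin{description}
\item[Clean endpoints.] Every piece ends at $v$ or at a time congruent to $\tau$. By \eqref{eq:Residue}, the expected cost of these pieces is at most
\[
\left(\E\Deg+\frac{\E_g\Deg\cdot\E d}{L}\right)\log(4L+4).
\]
\item[Remaining heavy pieces.] By Lemma~\ref{lem:Resample}(b) and \eqref{eq:DegSum}, their expected cost is at most $\E_g\Deg\cdot\E d\cdot\log(4M)/M$. It vanishes if $\max\Deg\leq M$.
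\item[Remaining light pieces.] We condition on $o$, $v$ and the positions of $\gamma$ at the cutting times. This determines which pairs of endpoints are clean, and every piece is then uniform among the geodesics between its endpoints. By Lemma~\ref{lem:Resample}(a) and \eqref{eq:Identity}, the expected cost of these pieces is at most
\[
T^2\,\E\,\delta_o(\gamma)=T^2(\E\Deg-\E_g\Ric\cdot\E d).
\]
\end{description}
Finally, $\log3+\E\Deg\cdot\log(4L+4)\leq T^2\,\E\Deg$, because $\E\Deg\geq1$ and $T^2\geq16^L$. We add the contributions and divide by $\E d$.
\end{proof}

\subsection{Choice of parameters}

\begin{proof}[Proof of the estimate in Theorem~\ref{thm:Main}]
Let $M=L=\lceil24s\log s\rceil$. As $s\geq3$, we have $4L+4\leq s^6$, and thus $2\log(4L+4)/L\leq1/(2s)$. Theorem~\ref{thm:Volume} gives
\[
s^{12L}\left(\frac{2\,\E\Deg}{\E d}-\E_g\Ric\right)\geq\frac{\log|V|}{\E d}-\frac{\E_g\Deg}{2s}\geq\frac{\E_g\Deg}{2s}\geq\frac1{2s}.
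\]
The estimate follows since $2s^{12L+1}\leq\exp(Cs\log^2s)$.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem~\ref{thm:Growth}]
For (a), we take $M=L=\lfloor\log n/(4\log\log n)\rfloor$. For (b), we take $M=D$ and $L=\lfloor\log n/(4\log(4D))\rfloor$. In both cases, $(4M)^{2L}\leq\sqrt n$ for large $n$. By Theorem~\ref{thm:Volume},
\[
\frac{\log|V|}{n}\leq\frac{2D\log(4L+4)}{L}+\frac{2D}{\sqrt n},
\]
which gives the two bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SmallWorld}]
Under a degree bound, $\E d\to\infty$ as $|V|\to\infty$. So the claim for $\Ric$ follows from Theorem~\ref{thm:Main} with $s=\max(3,aD)$. Expanders are covered since their diameter is $O(\log|V|)$.

Now let $\kappa$ be the curvature of Lin, Lu and Yau \cite{lly}. By \cite[Theorem~2.1]{mw}, $D\kappa$ is obtained from the definition of $\Ric$ when $\Delta f(x)$ is multiplied by $D/\Deg(x)$. We repeat the argument with this Laplacian. Every neighbor of $x$ now has weight $D/\Deg(x)\geq1$, and the total weight is $D$. Counting neighbors with these weights in Lemma~\ref{lem:Rank}, we get $\sum_t i_t\leq D-1+\delta_o(p)$. Hence, the proof of Theorem~\ref{thm:Volume} applies with $M=D$ and with $D$ in place of every degree in $\lambda$ and $c$. Identity \eqref{eq:Walk} becomes an upper bound, which suffices. Identity \eqref{eq:Identity} is replaced by $\E\,\delta_o(\gamma)\leq2D-D\,\E_g\kappa\cdot\E d$, as the Laplacian of a 1-Lipschitz function is at most $D$ in absolute value. The result is
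\[
\frac1a\leq\frac{D\log(4L+4)}{L}+D(4D)^{2L}\left(\frac3{\E d}-\E_g\kappa\right).
\]
We conclude by fixing $L$ such that the first summand is at most $1/(2a)$.
\end{proof}

\section{Sharpness}\label{sec:Sharpness}

Lemma~\ref{lem:Resample} loses a factor exponential in $L$, because the defect might be carried by very few geodesics. We now build graphs in which this happens. They are trees of blocks. In each block, the geodesics branch inside a lattice, and the defect is confined to thin paths which a random geodesic rarely takes.

We start with a criterion for vanishing defect. Write $B_1(x):=N(x)\cup\{x\}$.

\begin{lemma}\label{lem:Matching}
Let $h$ be 1-Lipschitz, and let $x\sim y$ with $h(y)=h(x)+1$. Suppose that there is a partial matching between $U:=B_1(x)\setminus B_1(y)$ and $W:=B_1(y)\setminus B_1(x)$ such that
\begin{itemize}
\item every matched pair $(u,w)$ satisfies $u\sim w$ and $h(w)=h(u)+1$,
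\item every unmatched $u\in U$ satisfies $h(u)=h(x)-1$,
\item every unmatched $w\in W$ satisfies $h(w)=h(y)+1$.
\end{itemize}
Then, $\delta_h(x,y)=0$.
\end{lemma}

\begin{proof}
If $f$ is 1-Lipschitz with $f(y)-f(x)=1$, then
\[
\Delta f(x)-\Delta f(y)=|B_1(x)\cap B_1(y)|+\sum_{u\in U}(f(u)-f(x))-\sum_{w\in W}(f(w)-f(y)).
\]
A matched pair contributes $1+f(u)-f(w)\geq0$, and an unmatched vertex contributes at least $-1$. All these bounds are attained by $f=h$. So $h$ is a minimizer in the definition of $\Ric(x,y)$.
\end{proof}

\subsection{Blocks}

\begin{definition}[Block]
Let $k\geq2$, $L\geq12$ and $R\geq1$ be integers. The block $X(k,L,R)$ and its height function $h$ are built as follows. We begin with the lattice points $z\in\N_0^k$ with $|z|:=\sum_i z_i\leq L+1$, the edges $z\sim z+e_i$, and $h(z):=|z|$. The origin is the \emph{root}. For each $z$ with $|z|=L$, we attach a separate copy of the following.
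\begin{itemize}
\item \emph{Cliques.} Put $Q_0:=\{z\}$, and add cliques $Q_1,\ldots,Q_{L+1}$, with $Q_t$ at height $L+t$. The cliques $Q_1$ and $Q_{L+1}$ have one vertex, and the others have $k$ vertices. For $0\leq t\leq L$, join all of $Q_t$ to all of $Q_{t+1}$.
\item \emph{Rails.} For $1\leq i\leq k$, add a path $u^i_1\sim\ldots\sim u^i_L$, where $u^i_1:=z+e_i$ and the other vertices are new. The vertex $u^i_t$ has height $L+t$ and is joined to all of $Q_t$. The last vertex $u^i_L$ is also joined to $Q_{L+1}$.
\item \emph{Tail.} Add an ascending path of length $R$ starting at $Q_{L+1}$. Its end is an \emph{exit}.
\end{itemize}
\end{definition}

The function $h$ is 1-Lipschitz, and every vertex is reached from the root by an ascending path. The exits have height $2L+1+R$, and their number is
\begin{equation}\label{eq:Exits}
\binom{L+k-1}{k-1}\geq\max\left(2,(L/k)^{k-1}\right).
\end{equation}
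The block has $O(kL+R)$ vertices per exit, and at least $k$ vertices per exit.

We will glue blocks into a tree by identifying exits with roots of further blocks, shifting $h$ accordingly. The values of $k$ in adjacent blocks will differ by at most one. Then, all vertices of $X(k,L,R)$ have degree at most $4k$. The next lemma refers to curvature and defect in the glued graph.

\begin{lemma}\label{lem:Block}
Let $p$ be a uniform geodesic from the root of a block $X(k,L,R)$ to a given exit. Then,
\[
\E\,\delta_h(p)\lesssim k^{-L/2}.
\]
\end{lemma}

\begin{proof}
The geodesics in question are the ascending paths. Let $z$ be the lattice point belonging to the exit. The edges between $u^i_t$ and $Q_t$ do not change the height. So $p$ either runs through $Q_0,\ldots,Q_{L+1}$, or through one entire rail.

In the first case, Lemma~\ref{lem:Matching} applies to every edge $(x,y)$ of $p$.
\begin{description}
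\item[Lattice edges.] Here, $y=x+e_i$ and $|y|\leq L$. For $j\neq i$, we match $x+e_j$ with $y+e_j$, and if $x_j\geq1$, also $x-e_j$ with $y-e_j$. The remaining vertices of $U$ lie below $x$. The remaining vertices of $W$ are $y+e_i$ and, if $|y|=L$, the vertex of $Q_1$. They lie above $y$.
\item[Edges from $Q_t$ to $Q_{t+1}$.] The other vertices of $Q_t\cup Q_{t+1}$ are common neighbors. For $t=0$ and $t=L$, the adjacent rail vertices are common neighbors as well. For $0<t<L$, we match $u^i_t$ with $u^i_{t+1}$. Again, the rest of $U$ lies below $x$, and the rest of $W$ lies above $y$.
\item[Tail edges.] The empty matching works.
\end{description}
Thus, $\delta_h(p)=0$ in the first case. In the second case, only the $L+1$ edges between the heights $L$ and $2L+1$ can have a defect. Each of these defects is at most $16k$, by \eqref{eq:Trivial} and the degree bound.

Let $\sigma(z)$ be the number of ascending lattice paths from the root to $z$. There are $\sigma(z)k^{L-1}$ geodesics of the first kind. The number of geodesics of the second kind is
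\[
\sum_{i=1}^k\sigma(z+e_i)=\sum_{i=1}^k\frac{L+1}{z_i+1}\,\sigma(z)\leq k(L+1)\sigma(z).
\]
As $L\geq12$ and $k\geq2$, we obtain
\[
\E\,\delta_h(p)\leq16(L+1)^2k^{3-L}\leq16(L+1)^2\,2^{-L/4}\,k^{-L/2}\lesssim k^{-L/2}.\qedhere
\]
\end{proof}

\subsection{Trees of blocks}

A geodesic can also lose curvature in the blocks where it starts, turns and ends. These typically lie in the first or last few generations of the tree, so we use small blocks there.

Let $K\geq2$, and let $(k_r)_{r\geq1}$ be integers with $k_1=K$ and $k_r\leq k_{r+1}\leq k_r+1$. We put
\[
L_r:=12+\left\lceil\frac{4\log r}{\log k_r}\right\rceil
\]
and choose integers $1\leq R_r\leq k_rL_r$. Then,
\begin{equation}\label{eq:Parameters}
k_r^{-L_r/2}\leq r^{-2}\qquad\text{and}\qquad k_rL_r\lesssim Kr^2.
\end{equation}
The graph $G_m$ has $m$ generations of blocks. The first generation is a single block. For $j<m$, every exit of generation $j$ is identified with the root of its own block of generation $j+1$. The blocks of generation $j$ are copies of $X(k_r,L_r,R_r)$ with
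\[
r=r(j):=\min(j,m+1-j).
\]
Let $H$ be the total height of $G_m$.

\begin{lemma}\label{lem:Tree}
The graph $G_m$ has the following properties.
\begin{enumerate}[(a)]
\item The sum of the degrees along any geodesic is at most $C\sum_{j=1}^m k_{r(j)}L_{r(j)}$.
\item $\E\Deg\leq CK$ and $H/2-CK\leq\E d\leq2H$.
\item $\E_g\Ric\cdot\E d\geq-CK$.
\end{enumerate}
\end{lemma}

\begin{proof}
We assign each glued vertex to the block of which it is the root. Since the blocks are glued at cut vertices, a geodesic from $o$ to $v$ follows the path between the blocks of $o$ and $v$ in the tree of blocks. This path contains at most two blocks per generation. We call its block of smallest generation the \emph{turning block}.

A block without its tails has diameter at most $4L+2$. Inside a block, a geodesic therefore has $O(L)$ vertices outside the tails, and it meets at most two tails. Inner vertices of tails have degree two. So the degree sum of the geodesic in the block is $O(kL)$, which gives (a). By \eqref{eq:Trivial} and \eqref{eq:Parameters}, its total curvature in a block of generation $j$ is at least $-CKr(j)^2$.

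Let $N_j$ be the number of exits of generation $j$, and put $N_0:=1$. Then, $N_j\geq2N_{j-1}$. Generation $j$ has $O(Kr(j)^2N_j)$ vertices, while $|V|\geq KN_m$. Hence,
\begin{equation}\label{eq:End}
\mathbb P(o\text{ has generation }j)\lesssim(m+1-j)^2\,2^{j-m}.
\end{equation}
If the turning block has generation at least $j$, then $o$ and $v$ lie in the same one of $N_{j-1}$ disjoint subtrees of equal size. Hence,
\begin{equation}\label{eq:Turn}
\mathbb P(\text{the turning block has generation at least }j)\leq2^{1-j}.
\end{equation}

A vertex $o$ of generation $j$ satisfies $\Deg(o)\lesssim K(m+1-j)$ and $H-h(o)\lesssim K(m+1-j)^3$. By \eqref{eq:End}, both quantities have expectation $O(K)$. With probability at least $1/2$, the turning block is the first block, and then $d(o,v)\geq h(o)-CK$. Together with the bound $d\leq2H$, this gives (b).

For (c), we call the turning block and the blocks of $o$ and $v$ \emph{exceptional}. By \eqref{eq:End} and \eqref{eq:Turn}, the sum of $Kr(j)^2$ over the exceptional blocks has expectation $O(K)$. Hence, the expected total curvature of $\gamma$ in these blocks is at least $-CK$.

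Up to orientation, the rest of $\gamma$ consists of at most two ascending paths, to which we apply \eqref{eq:Defect} with $f=h$. Their endpoints are roots or exits of exceptional blocks, and $|\Delta h|\leq\Deg$. So the boundary terms have expectation $O(K)$ in absolute value. Given $o$ and $v$, these paths cross each of their blocks along a uniform geodesic from the root to a fixed exit. By Lemma~\ref{lem:Block} and \eqref{eq:Parameters}, their expected defect is at most $C\sum_jr(j)^{-2}\lesssim1$. This proves (c).
\end{proof}

\subsection{Tensorization}

The lower bound in Lemma~\ref{lem:Tree}(c) does not depend on $m$. We can therefore make the average curvature positive by one Cartesian factor of bounded size. We use the standard behavior of curvature under products, compare \cite{lly,munch}.

\begin{lemma}\label{lem:Product}
The curvature of an edge in a Cartesian product is at least the curvature of the corresponding edge in its factor. Moreover, passing from $G$ to its Cartesian product with the complete graph on $t\geq2$ vertices increases $\E_g\Ric\cdot\E d$ by at least $t-1$.
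\end{lemma}

\begin{proof}
Let $x\sim y$, and let $f$ be 1-Lipschitz on the product with $f(y,z)-f(x,z)=1$. The first factor contributes at least $\Ric(x,y)$ to $\Delta f(x,z)-\Delta f(y,z)$. Every $z'\sim z$ contributes $1+f(x,z')-f(y,z')\geq0$. This gives the first claim.

Geodesics of the product are shuffles of geodesics of the factors, and the number of shuffles depends only on the lengths. So the random geodesic of the product projects to the random geodesic of $G$. With probability $1-1/t$, it also uses one edge of the complete graph, which has curvature $t$.
\end{proof}

\begin{proof}[Proof of the remaining claims in Theorems~\ref{thm:Main} and~\ref{thm:Growth}]
Let $G$ be the product of $G_m$ with a complete graph on $t\asymp K$ vertices. By Lemmas~\ref{lem:Tree} and~\ref{lem:Product}, we can choose $t$ such that
\[
\E_g\Ric>0,\qquad\E\Deg\lesssim K,\qquad n:=\E d\asymp H.
\]
Here and below, $m$ is sufficiently large in terms of $K$.

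For Theorem~\ref{thm:Growth}(c), we take $K=2$, $k_r=r+1$ and $R_r=1$. Then, $L_r\leq16$, so $n\lesssim m$, whereas $|V|\geq2^m$.

For the sharpness of (a) and (b), we take $R_r=\lceil k_rL_r/K\rceil$. A block then has height $\asymp k_rL_r/K$. By Lemma~\ref{lem:Tree}(a), the degree sum along any geodesic of $G$ is $O(KH)$, and thus $\E_g\Deg\lesssim K$. We choose $k_r$ and two comparison values $k_*,L_*$ as follows:
\[
\begin{array}{c|ccc}
&k_r&k_*&L_*\\\hline
\text{(a)}&K+\lfloor\sqrt{\log r}\rfloor&\sqrt{\log m}&\log m/\log\log m\\
\text{(b)}&K&K&\log m/\log K
\end{array}
\]
In case (b), we also have $\max\Deg\lesssim K$. So in both cases, the required degree bounds hold for a suitable $K\asymp D$, provided that $D$ is large enough.

We have $k_r\lesssim k_*$ and $L_r\lesssim L_*$ for all $r\leq m$. The reverse estimates hold for $m/4\leq r\leq m$, and hence in at least a third of the generations. In these generations, the logarithm of the number of exits per block is $\gtrsim k_*\log\log m$ by \eqref{eq:Exits}. Therefore,
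\[
n\asymp\frac{mk_*L_*}{K}\qquad\text{and}\qquad\log|V|\gtrsim mk_*\log\log m.
\]
In particular, $\log n/\log m\to1$, and
\[
\frac{\log|V|}{n}\gtrsim\frac{K\log\log m}{L_*}\asymp
\begin{cases}
D(\log\log n)^2/\log n&\text{in case (a)},\\
D\log D\cdot\log\log n/\log n&\text{in case (b)}.
\end{cases}
\]
This completes the proof of Theorem~\ref{thm:Growth}.

Finally, fix $D$. The graphs of case (a) satisfy the assumption of Theorem~\ref{thm:Main} with some $s\asymp\log n/(\log\log n)^2$, for which $s\log^2s\lesssim\log n$. If Theorem~\ref{thm:Main} held with a sufficiently small constant, it would give $\E_g\Ric\leq2D/n-n^{-1/2}$. This is negative for large $n$, contradicting $\E_g\Ric>0$.
\end{proof}

\section{Breadth-first search}\label{sec:BFS}

For the centrality $b$, no resampling is needed, and Lemma~\ref{lem:Rank} can be applied to entire geodesics. The boundary term is controlled by counting every edge only once, similarly to \cite{zhao}.

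\begin{proof}[Proof of Theorem~\ref{thm:BFS}]
Fix $o$, and let $I(o,v)$ be the sum of the ranks of the first geodesic from $o$ to $v$. If $w\in S(o,v)$, then the first geodesics from $o$ to $w$ and to $v$ differ at some position, and the one to $w$ is smaller at the earliest such position. Hence, $w\in S(o,v)$ and $v\in S(o,w)$ exclude each other, which gives
\[
\sum_v|N(v)\cap S(o,v)|\leq|E|=\frac{|V|}2\,\E\Deg.
\]
Averaging Lemma~\ref{lem:Rank} over $o$ and $v$, and using \eqref{eq:Identity} for first geodesics, we get
\[
\E I\leq\frac32\E\Deg-\E_b\Ric\cdot\E d.
\]
For fixed $o$, the vertex $v$ is determined by the binary word $0^{i_0}1\,0^{i_1}1\cdots$ formed from its ranks. This word has $d(o,v)$ ones and $I(o,v)$ zeros. Put $n:=\E d$, $\alpha:=n/(n+2)$ and $\beta:=1/(n+2)$. Summing over all binary words yields
\[
\sum_v\alpha^{d(o,v)}\beta^{I(o,v)}\leq\frac1{1-\alpha-\beta}=n+2.
\]
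By Jensen's inequality,
\[
\log|V|\leq n\log\left(1+\frac2n\right)+(1+\E I)\log(n+2)\leq2+(1+\E I)\log(n+2).
\]
Inserting the bound for $\E I$ proves the theorem.
\end{proof}

\end{document}
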